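\documentclass[aps,prl,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclareMathOperator{\im}{Im}
\newcommand{\wth}{\omega_{\rm th}}

\begin{document}

\title{The Migdal effect in metals and superconductors\\ and its connection to dark matter-electron scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light dark matter can excite electrons directly or through the Migdal effect. The known mapping between the two holds for isolated atoms, and its extensions to crystals assume energy deposits $\omega$ far above the phonon energies. We derive one amplitude for both processes that is free of this restriction and evaluate it for conductors. Above the phonon energies, the Migdal probability in a Fermi liquid is $dP/d\omega=2E_R\Gamma/\pi\omega^3$, where $E_R$ is the recoil energy and $\Gamma$ is the measurable electronic linewidth of the phonons. This allows a test of the standard energy-loss formula, which in aluminum is too large by a factor of about five or more. At long wavelengths the atomic mapping acquires a factor $(\omega_p/\omega)^4$, with $\omega_p$ the plasma frequency. The Migdal amplitude then dominates even the scattering of dark matter that couples only to electrons, and raises its rate by up to nine orders of magnitude in our benchmarks. A kg-year of aluminum with a 1~meV threshold could probe nucleon cross sections near $10^{-38}\,{\rm cm}^2$ at a mass of 5~keV, a hundred times below the Migdal reach of silicon.
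\end{abstract}

\maketitle

\paragraph{\textbf{Introduction.}}

A dark matter (DM) particle lighter than about 100~MeV gives a nucleus less energy than most detectors can register. Searches in this range therefore look for excited electrons. These come from DM-electron scattering~\cite{EMV}, or accompany DM-nucleus scattering through the Migdal effect~\cite{Ibe}. Essig, Pradler, Sholapurkar and Yu showed that in an atom one form factor governs both rates, with the Migdal amplitude smaller by the electron-nucleus mass ratio $m_e/m_N$~\cite{EPSY} (see also~\cite{Baxter,Liu}). They carried this mapping over to silicon as an estimate. It gave sensitivity to nuclear scattering down to DM masses of 500~keV, near the limit set by the band gap.

Later work replaced that estimate by an amplitude proportional to the force between nuclei and electrons~\cite{KKL,Liang,Berghaus,Esposito,EFT}. The standard form of this theory has two limitations. It is an expansion for deposits far above the phonon energies. Its numerical results also rest on an effective ion charge and on the diagonal part of the energy loss function (ELF), with errors that are hard to assess. Superconductors, whose thresholds could reach the meV scale~\cite{HZZ}, have been treated separately. Their DM-electron rate is taken from the ELF for scalar mediators and dark photons alike~\cite{Gelmini,HochbergELF,KnapenELF}, and their DM-nucleon rate from the emission of real phonons~\cite{Griffin}. Griffin \textit{et al.}\ noted that an off-shell phonon can also create quasiparticles, and left that rate to future work~\cite{Griffin}. We know of no calculation of it.

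Our first aim is an amplitude that contains both processes, their interference, and the atomic and semiconductor results as limits. The second is to express the Migdal spectrum of a conductor through measurable linewidths, with no model of the electron-ion force, and to use this to test the standard formula. The third is to find the mapping between the two processes in a conductor and the resulting sensitivity. The results we need from the theory of metals are classical and are credited where they enter. Their consequences for the Migdal effect and for DM-electron scattering are the new content of this letter.

The reason that conductors differ from atoms is simple. A probe of momentum $q$ and frequency $\omega$ displaces a nucleus by $u\propto q/m_N\omega^2$. In an atom, the force that passes this motion on to the electrons has matrix elements proportional to $m_e\omega^2$, so the frequency cancels. In a metal, a long-wavelength displacement of the ions creates a charge density, whose field supplies $m_e\omega_p^2$ instead. The ratio of the Migdal amplitude to the direct one thus changes as
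\begin{equation}
\frac{m_e}{m_N}\ \longrightarrow\ r\equiv\frac{m_e}{m_N}\frac{\omega_p^2}{\omega^2}\,.
\label{eq:r}
\end{equation}
In aluminum, $r$ exceeds unity below 70~meV. We now make this precise.

\paragraph{\textbf{Migdal effect with dynamical nuclei.}}

Consider a crystal at zero temperature with one atom per cell. It has $N$ nuclei of charge $Z$ and number density $n$. Let DM couple to the densities $\hat n_e=\sum_j e^{i\vec q\cdot\vec x_j}$ and $\hat n_N=\sum_I e^{i\vec q\cdot\vec x_I}$ of electrons and nuclei. Its scattering rate is fixed by
\begin{equation}
S(\vec q,\omega)=\frac1N\sum_f\big|\langle f|g_e\hat n_e+g_N\hat n_N|0\rangle\big|^2\delta(\omega-\omega_f),
\label{eq:S}
\end{equation}
where $|f\rangle$ runs over the states of the whole target. We write $S_N$, $S_e$ and $S_Q$ for the couplings $(g_e,g_N)=(0,1)$, $(1,0)$ and $(-1,Z)$. The last is the coupling of a dark photon to the charge density $\hat Q=Z\hat n_N-\hat n_e$. It is given by the ELF of the full dielectric function,
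\begin{equation}
S_Q=\frac{q^2}{4\pi^2\alpha n}\im\frac{-1}{\epsilon(\vec q,\omega)}\,.
\label{eq:SQ}
\end{equation}

Put $\vec x_I=\vec R_I+\vec u_I$ and expand to second order in the displacements,
\begin{equation}
H=H_e+\sum_I\Big(\frac{\vec P_I^2}{2m_N}-\vec u_I\cdot\hat{\vec F}_I\Big)+\frac12\sum_{IJ}\vec u_I\cdot\mathsf K_{IJ}\vec u_J .
\end{equation}
Here $H_e$ describes all electrons, with all their interactions, in the field of the clamped nuclei. Its eigenstates are $|a\rangle$, with ground state $|0_e\rangle$. The operator $\hat{\vec F}_I$ is the force on nucleus $I$, and $\mathsf K$ is the ground-state average of the second derivative of the potential. We work in the usual harmonic theory, in which the electrons respond linearly to $\vec u_I$. It is controlled by the smallness of the displacements and by Migdal's theorem on electron-phonon vertices~\cite{Migdal58}.

Define $\hat{\vec F}=\sum_Ie^{i\vec q\cdot\vec R_I}\hat{\vec F}_I$ and the clamped response functions
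\begin{equation}
\chi_{AB}=\frac1N\sum_a\left[\frac{(A^\dagger)_{0a}B_{a0}}{\omega_a-\omega-i0}+\frac{B_{0a}(A^\dagger)_{a0}}{\omega_a+\omega+i0}\right].
\end{equation}
We abbreviate $\Pi^{ij}=\chi_{F^iF^j}$ and $\xi^i=\chi_{F^in_e}$.

Now apply the weak potential $-\phi e^{-i\omega t}(g_e\hat n_e+g_N\hat n_N)+{\rm h.c.}$ By the golden rule, the target absorbs the power $2\pi N\omega|\phi|^2S$. In the steady state the nuclei move as $\vec u_I=\phi\,\vec w\,e^{i\vec q\cdot\vec R_I-i\omega t}+{\rm c.c.}$ They feel the direct force $ig_N\vec q$, the force $g_e\vec\xi$ from the driven electrons, and the restoring force $-(\mathsf K-\Pi)\vec w$. Newton's law gives
\begin{equation}
\vec w=\big[\mathsf K(\vec q)-\Pi(\vec q,\omega)-m_N\omega^2\big]^{-1}(ig_N\vec q+g_e\vec\xi).
\label{eq:w}
\end{equation}
The nuclei have no losses of their own, so all the power goes to the electrons. These are driven by $-\phi e^{-i\omega t}(g_e\hat n_e+\vec w\cdot\hat{\vec F})+{\rm h.c.}$ Equating the two expressions for the power, we obtain
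\begin{equation}
S=\frac1N\sum_a\big|\langle a|g_e\hat n_e+\vec w\cdot\hat{\vec F}|0_e\rangle\big|^2\delta(\omega-\omega_a).
\label{eq:master}
\end{equation}
The first term is direct scattering and the second is the Migdal amplitude. The latter is present even when $g_N=0$. Real phonons appear as resonances of $\vec w$. No expansion in $1/\omega$ has been made, and all local-field effects are included. Equation~(\ref{eq:master}) is of lowest order in $\vec q\cdot\vec u_I$; we restore the higher orders below.

The known results follow for $g_e=0$ and $\omega$ above the phonon energies, where $\vec w\simeq-ig_N\vec q/m_N\omega^2$. This is the semiconductor amplitude of~\cite{Berghaus,Esposito}. In a single atom, momentum conservation gives $\hat{\vec F}=-m_e\sum_j\ddot{\vec x}_j$. The amplitude is then $-ig_N(m_e/m_N)\,\vec q\cdot\sum_j(\vec x_j)_{a0}$, so that $S_N=(m_e/m_N)^2S_e$ in the dipole regime. This is the mapping of~\cite{EPSY}.

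\paragraph{\textbf{Migdal effect in metals.}}

The low-lying states of a Fermi liquid are quasiparticle-hole pairs, with energies $\varepsilon_{\vec p}$ measured from the Fermi level. Let $\vec I_{\vec p}(\vec q)$ be the exact matrix element of $\hat{\vec F}$ that takes $\vec p$ to $\vec p+\vec q$. It includes screening, Umklapp processes and the core electrons. Summing over spin,
\begin{equation}
\im\Pi^{ij}=\frac{2\pi}{N}\sum_{-\omega<\varepsilon_{\vec p}<0}I^{i*}_{\vec p}I^j_{\vec p}\,\delta(\omega-\varepsilon_{\vec p+\vec q}+\varepsilon_{\vec p}).
\end{equation}
For small $\omega$, both states lie at the Fermi surface and the range of $\varepsilon_{\vec p}$ contributes a factor $\omega$. Hence $\im\Pi=m_N\omega\mathsf\Gamma$, where
\begin{equation}
\mathsf\Gamma^{ij}(\vec q)=\frac{2\pi}{m_NN}\sum_{\vec p}I^{i*}_{\vec p}I^j_{\vec p}\,\delta(\varepsilon_{\vec p})\,\delta(\varepsilon_{\vec p+\vec q})
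\label{eq:Gamma}
\end{equation}
does not depend on frequency. The corrections vanish with $\omega/E_F$, $\omega/qv_F$ and $1/q\ell$. Here $E_F$ stands for the energy over which the band structure varies, $v_F$ is the Fermi velocity, and $\ell$ is the mean free path. DM of speed $v$ always has $\omega<qv$, so the second parameter is below $v/v_F$.\footnote{In the random phase approximation for a spherical Fermi surface and small $q$, the correction factor is $|1-z\,{\rm artanh}\,z+i\pi z/2|^{-2}$ with $z=\omega/qv_F$. In aluminum it differs from unity by less than 8\% for all $v\le2.6\times10^{-3}$.}

The static part $\mathsf K-\Pi(\vec q,0)=m_N\mathsf\Omega^2$ defines the phonon frequencies $\Omega$. The remaining real part of $\Pi$ shifts the nuclear mass by a relative amount of order $Zm_e/m_N$, which we drop. Equations~(\ref{eq:w}) and~(\ref{eq:master}) then give
\begin{equation}
S_N=\frac{1}{\pi m_N}\im\,\vec q\cdot\big[\mathsf\Omega^2-\omega^2-i\omega\mathsf\Gamma\big]^{-1}\vec q\,.
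\label{eq:SN}
\end{equation}
At the poles, $\mathsf\Gamma$ is the full width that the electrons give to the phonons~\cite{Allen72}. The central observation is that the same matrix fixes the Migdal spectrum far from the poles. For $\omega\gg\Omega(\vec q)$,
\begin{equation}
S_N=\frac{2E_R}{\pi\omega^3}\,\hat{\vec q}\cdot\mathsf\Gamma(\vec q)\,\hat{\vec q}\,,\qquad E_R=\frac{q^2}{2m_N}\,.
\label{eq:tail}
\end{equation}
It remains to identify $\mathsf\Gamma$ at large and at small momenta.

For $q$ far outside the first Brillouin zone, the momentum integral in the rate averages the periodic function $\mathsf\Gamma(\vec q)$ over the zone. From Eq.~(\ref{eq:Gamma}), the average of $\frac13{\rm tr}\,\mathsf\Gamma$ is $\bar\Gamma=2\pi N_F^2\langle I^2\rangle/3m_N$. Here $N_F$ is the density of states per atom and spin, and $\langle I^2\rangle$ is the Fermi-surface average of $|\vec I|^2$. McMillan's identity~\cite{McMillan} states that $N_F\langle I^2\rangle/m_N=\lambda\langle\Omega^2\rangle\equiv2\int d\Omega\,\Omega\,\alpha^2F(\Omega)$, where $\alpha^2F$ is the Eliashberg function. The direction-averaged Migdal probability is therefore
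\begin{equation}
\frac{dP}{d\omega}=\frac{2E_R\bar\Gamma}{\pi\omega^3}\,,\qquad
\bar\Gamma=\frac{2\pi}{3}N_F\lambda\langle\Omega^2\rangle\,.
\label{eq:main}
\end{equation}
The right-hand side is accessible through tunneling and specific-heat data. It also sets the coefficient $G=3nk_B\bar\Gamma$ of heat transfer between electrons and lattice~\cite{Allen87}.

Accompanying phonons do not reduce this probability. The displacements are Gaussian, so to all orders in $\vec q\cdot\vec u_I$ the single-site structure factor is
\begin{equation}
\int\frac{dt}{2\pi}\,e^{i\omega t}\exp\int_0^\infty d\omega'\,\nu(\omega')\big(e^{-i\omega't}-1\big).
\end{equation}
The function $\nu\ge0$ is Eq.~(\ref{eq:SN}) with the inverse matrix averaged over the zone. This is a compound Poisson distribution. The probability of a deposit above a threshold $\wth$ is thus at least $1-\exp(-\int_{\wth}^\infty\nu\,d\omega)$. For $\wth\gg\Omega$ the integral equals $E_R\bar\Gamma/\pi\wth^2$.

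For $q\ll k_F$, translation invariance and screening make $\vec I\propto q$, while the sum over the two delta functions in Eq.~(\ref{eq:Gamma}) scales as $1/q$. Take first a spherical Fermi surface of radius $k_F$, with $Z_v$ conduction electrons per atom. Charge neutrality fixes $|\vec I|=qZ_v/2N_F$, the sum equals $NN_F/2qv_F$, and $N_Fv_F=3Z_v/2k_F$. Combining these,
\begin{equation}
\hat{\vec q}\cdot\mathsf\Gamma\hat{\vec q}=\kappa\,\frac{\pi Z_vk_F\,q}{6m_N}\,,\qquad
S_N=\kappa\,\frac{Z_vk_F\,q^3}{6m_N^2\omega^3}\,,
\label{eq:smallq}
\end{equation}
with $\kappa=1$. The first expression is Pippard's damping rate for longitudinal sound~\cite{Pippard}. For any other Fermi surface, the same equations hold with $\kappa(\hat{\vec q})$ the ratio of the actual ultrasonic attenuation to Pippard's value. Two-phonon emission scales as $q^4$~\cite{CD19}, so at fixed $\omega/\Omega_{\max}$ the Migdal effect is less suppressed at small momentum. Here $\Omega_{\max}$ is the highest phonon energy.

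Superconductivity changes these results only near the gap $2\Delta$. For $qv_F\gg\omega$, the two quasiparticle energies $E$ and $E'=\omega-E$ vary independently. Since $\hat{\vec F}$ is even under time reversal, the BCS coherence factors multiply $\mathsf\Gamma$ by~\cite{Bobetic}
\begin{equation}
\int_\Delta^{\omega-\Delta}\!\frac{dE}{\omega}\frac{EE'+\Delta^2}{\sqrt{(E^2-\Delta^2)(E'^2-\Delta^2)}}
={\rm E}\Big(\sqrt{1-\tfrac{4\Delta^2}{\omega^2}}\Big).
\end{equation}
The complete elliptic integral ${\rm E}$ lies between $1$ and $\pi/2$. We omit this factor, which is conservative for all $\omega>2\Delta$.

\paragraph{\textbf{Mapping to DM-electron scattering.}}

At small $q$, Eq.~(\ref{eq:master}) can be solved in closed form for rigid ions of charge $Z_v$ in a uniform electron liquid~\cite{BardeenPines}. The dielectric function $\epsilon_e(q,\omega)$ of the liquid is arbitrary, and may be that of a superconductor. Let $\hat n_v$ be its density and $\omega_p^2=4\pi\alpha Z_vn/m_e$. Coulomb's law and the definition of $\epsilon_e$ give
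\begin{equation}
\hat{\vec F}=-i\vec q\,\frac{m_e\omega_p^2}{q^2}\,\hat n_v\,,\qquad
\chi_{n_vn_v}=\frac{q^2}{4\pi\alpha n}\Big(1-\frac1{\epsilon_e}\Big).
\end{equation}
The longitudinal part of $\mathsf K$ is $Z_vm_e\omega_p^2$. It follows that $\mathsf K-\Pi=Z_vm_e\omega_p^2/\epsilon_e$ and $\vec\xi=i\vec qZ_v(1-1/\epsilon_e)$. The core electrons move with the nucleus and add $(Z-Z_v)g_e$ to $g_N$.

Introduce the coupling to the whole atom, $g_A=g_N+Zg_e$, and the full dielectric function $\epsilon=\epsilon_e-Z_vr$, with $r$ from Eq.~(\ref{eq:r}). Then
\begin{equation}
\vec w=-\frac{i\vec q}{m_N\omega^2}\,\frac{g_A\epsilon_e-g_eZ_v}{\epsilon}\,,
\end{equation}
and the operator in Eq.~(\ref{eq:master}) becomes $(g_e-rg_A)(\epsilon_e/\epsilon)\,\hat n_v$. Because $|\epsilon_e/\epsilon|^2\im(-1/\epsilon_e)=\im(-1/\epsilon)$, we find
\begin{equation}
S=\Big(g_e-g_A\,\frac{m_e}{m_N}\frac{\omega_p^2}{\omega^2}\Big)^2S_Q\,.
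\label{eq:map}
\end{equation}
This is the counterpart of the atomic mapping for a conductor. It holds at all frequencies, including the acoustic phonon pole. In particular,
\begin{equation}
\frac{S_N}{S_e}=\frac{r^2}{(1-Zr)^2}\,.
\end{equation}
At $\omega=\omega_p$ this returns the ratio $(m_e/m_N)^2$ of~\cite{EPSY}. At low energies it rises to $1/Z^2$.

The two amplitudes in Eq.~(\ref{eq:map}) are equal for an electrophilic mediator ($g_N=0$) at
\begin{equation}
\omega_*=\omega_p\sqrt{Zm_e/m_N}\,.
\end{equation}
Below $\omega_*$, the electrons screen the DM potential, but the screening field pushes the ions, whose motion then excites the electrons. The ELF omits this contribution. For a dark photon $g_A=0$, the contribution cancels against the Migdal amplitude from the nuclear coupling, and the ELF result survives. That the ELF describes couplings proportional to charge was noted in~\cite{Lasenby}, and screening by several charged species has been applied to DM scattering in stars~\cite{DeRocco}.

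The conclusion does not depend on the uniform-liquid model. In any elemental target, $g_e\hat n_e+g_N\hat n_N=g_A\hat n_N-g_e\hat Q$. At fixed $(\vec q,\omega)$, Eq.~(\ref{eq:S}) is a squared norm, so the triangle inequality gives the exact bound
\begin{equation}
\Big|\sqrt S-|g_A|\sqrt{S_N}\Big|\le|g_e|\sqrt{S_Q}\,.
\label{eq:triangle}
\end{equation}
Consider the window $q\ll k_F$ and $c_sq\ll\omega\ll v_Fq$, where $c_s$ is the sound speed. An external charge is screened there by the factor $q^2/8\pi\alpha nN_F$. Using this as the matrix element in the phase-space sum of Eq.~(\ref{eq:Gamma}) gives $S_Q\propto q^3\omega$ for any Fermi surface. By Eq.~(\ref{eq:smallq}), $S_N\propto q^3/\omega^3$. We may therefore define $\omega_*$ in general by $Z^2S_N/S_Q=(\omega_*/\omega)^4$, and Eq.~(\ref{eq:triangle}) yields
\begin{equation}
\Big(\frac{\omega_*^2}{\omega^2}-1\Big)^2\le\frac{S_e}{S_Q}\le\Big(\frac{\omega_*^2}{\omega^2}+1\Big)^2 .
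\label{eq:twosided}
\end{equation}
For $\omega\ll\omega_*$, DM-electron scattering is thus the Migdal effect of the whole atom, $S_e\simeq Z^2S_N$. It exceeds the ELF prediction by $(\omega_*/\omega)^4$, for any halo and any mediator mass.

\paragraph{\textbf{Cross sections.}}

In the conventions of~\cite{EPSY}, the velocity-averaged cross section per nucleus is
\begin{equation}
\frac{d\langle\sigma v\rangle}{d\omega}=\frac{\bar\sigma}{2\mu^2}\int dq\,q\,|F_{\rm DM}(q)|^2\,S\,\eta(v_{\min}).
\end{equation}
Here $v_{\min}=q/2m_\chi+\omega/q$, $\eta$ is the mean inverse speed above $v_{\min}$, $F_{\rm DM}$ is the mediator form factor, and $S$ is averaged over directions. For nucleon scattering, $\bar\sigma=\bar\sigma_n$, $\mu\simeq m_\chi$ and $S=A^2S_N$, with $A$ the mass number. For electron scattering, $\bar\sigma=\bar\sigma_e$, $\mu$ is the DM-electron reduced mass, and $S=S_e$.

We give results for a single speed $v$, which can be averaged over any halo. Put $E_\chi=m_\chi v^2/2$, $x=\wth/E_\chi$, $s=\sqrt{1-x}$ and $q=m_\chi vy$. For a contact interaction, the cross section above threshold is $A^2\bar\sigma_n\bar P$, where
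\begin{equation}
\bar P=\frac12\int_{1-s}^{1+s}dy\,y\int_{\wth}^{E_\chi y(2-y)}d\omega\,S_N\,.
\label{eq:Pbar}
\end{equation}
The integrals are elementary. With $L=\ln[(1+s)/(1-s)]$, Eq.~(\ref{eq:smallq}) gives
\begin{equation}
\bar P=\frac{4\kappa Z_vk_F(m_\chi v)^3}{15\,m_N^2\wth^2}\Big[s\Big(1-2x-\frac{x^2}{4}\Big)+\frac{5x^2}{8}L\Big]
\label{eq:Plight}
\end{equation}
for $m_\chi v\ll k_F$. For $m_\chi v\gg k_F$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\bar P=\frac{\bar\Gamma\,(m_\chi v)^2}{\pi m_N\wth^2}\Big[s\Big(1-\frac{3x}{2}\Big)+\frac{x^2}{4}L\Big].
\label{eq:Pheavy}
\end{equation}

For an electrophilic light mediator, $|F_{\rm DM}|^2\propto q^{-4}$ and the $q$ integrand is constant. By Eq.~(\ref{eq:map}), the rate then exceeds the ELF prediction by the factor
\begin{equation}
\mathcal E=\frac{\int_x^1dt\,t\sqrt{1-t}\,(b/t^2-1)^2}{\int_x^1dt\,t\sqrt{1-t}}\,,\qquad b=\frac{\omega_*^2}{E_\chi^2}\,.
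\label{eq:E}
\end{equation}
At $x=0.4$, $\mathcal E\simeq8.5b^2-5.2b+1$.

We compare these rates with real phonon emission. A single phonon has $\omega\le c_sq$ and requires $m_\chi>\wth/2c_sv$. The Migdal effect needs only $m_\chi>2\wth/v^2$, which is lower by the factor $v/4c_s$, or about 30 for the fastest halo particles in aluminum.

The harmonic multiphonon terms used in~\cite{Griffin,CD22} can be bounded without the incoherent approximation. The weight of $j$ phonons in $S_N$ is
\begin{equation}
\frac{e^{-C_0}}{j!}\sum_Je^{i\vec q\cdot\vec R_J}C_J^{\,j}\,,\qquad C_J=\langle\vec q\cdot\vec u_0\;\vec q\cdot\vec u_J\rangle .
\end{equation}
The $C_J$ are the Fourier coefficients over the zone of $E_R\sum_\beta|\hat{\vec q}\cdot\vec e_\beta|^2/\Omega_\beta$, where $\vec e_\beta$ are the phonon polarizations. In a cubic crystal, Parseval's identity and Jensen's inequality give $\sum_J|C_J|^2\le X^2$, where $X^2=E_R^2\,\overline{\Omega^{-2}}$ and the bar averages over all modes. Also $|C_J|\le C_0\le X$. If at least $j\ge2$ phonons are needed to pass the threshold, their total weight is at most
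\begin{equation}
e^{-C_0}X^2\sum_{k\ge j}\frac{C_0^{\,k-2}}{k!}\le\frac{X^j}{j!}\,.
\label{eq:phonon}
\end{equation}
Evaluated at $y=1+s$, this bounds their contribution $\bar P_{\rm ph}$ to Eq.~(\ref{eq:Pbar}).

\paragraph{\textbf{Application to aluminum.}}

We use $Z=13$, $Z_v=3$, $A=27$, $m_N=25.1$~GeV, $k_F=3.45$~keV, $v_F=6.8\times10^{-3}$, $c_s=2.2\times10^{-5}$ and $\omega_p=15.8$~eV. This gives $\omega_*=0.26$~eV. Representative values of the electron-phonon parameters are $N_F=0.20\,{\rm eV}^{-1}$, $\lambda=0.43$ and $\langle\Omega^2\rangle^{1/2}=27$~meV (see~\cite{Savrasov} for first-principles values and their comparison with experiment). They give
\begin{equation}
\bar\Gamma\simeq0.13~{\rm meV}.
\label{eq:GammaAl}
\end{equation}
This corresponds to $G\simeq5\times10^{17}\,{\rm W\,m^{-3}K^{-1}}$, the size of coupling that describes femtosecond diffraction data~\cite{Waldecker}. Even $\lambda=0.5$, with all the weight placed at $\Omega_{\max}=40$~meV, would give only $0.34$~meV.

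We can now test the standard formula~\cite{KKL,DarkELF},
\begin{equation}
\frac{dP}{d\omega}=\frac{4\alpha}{\omega^4}\int\!\frac{d^3k}{(2\pi)^3}\,Z_{\rm ion}^2(k)\,(\vec v_N\cdot\hat{\vec k})^2\im\frac{-1}{\epsilon_e(k,\omega)}\,,
\label{eq:ELF}
\end{equation}
in which $\vec v_N=\vec q/m_N$ and the effective charge $Z_{\rm ion}(k)$ grows from $Z_v$ toward $Z$. Aluminum should be a favorable case, since its electrons are nearly free. At small $\omega$ the Lindhard function has $\im\epsilon_e=2\alpha m_e^2\omega/k^3$ for $k<2k_F$. Equation~(\ref{eq:ELF}) then takes the form of Eq.~(\ref{eq:main}), with
\begin{equation}
\bar\Gamma_{\rm ELF}=\frac{4\alpha^2m_e^2}{3\pi m_N}\int_0^{2k_F}\frac{dk}{k}\,\frac{Z_{\rm ion}^2(k)}{\epsilon_e^2(k,0)}\,.
\label{eq:GammaELF}
\end{equation}
The static Lindhard function obeys $\epsilon_e\le1+4k_F^2/\gamma k^2$, where $\gamma=\pi v_F/\alpha\simeq2.9$. Together with $Z_{\rm ion}\ge Z_v$, this implies
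\begin{align}
\bar\Gamma_{\rm ELF}&\ge\frac{2Z_v^2\alpha^2m_e^2}{3\pi m_N}\Big[\ln(1+\gamma)-\frac{\gamma}{1+\gamma}\Big]\nonumber\\
&\simeq0.65~{\rm meV}.
\end{align}
This lower bound is five times Eq.~(\ref{eq:GammaAl}).

The origin of the excess can be identified. Conduction states are orthogonal to the core, which weakens their coupling to the ion at $k\sim k_F$, whereas $Z_{\rm ion}(k)$ strengthens it. Ashcroft's empty-core potential~\cite{Ashcroft} accounts for this through $Z_{\rm ion}\to Z_v\cos kr_c$, with the conventional radius $r_c=0.59$~\AA. An eight-interval Simpson evaluation of Eq.~(\ref{eq:GammaELF}) then gives $0.12$~meV, in agreement with Eq.~(\ref{eq:GammaAl}). The same orthogonality is present in silicon and germanium, but we have not determined its effect on their Migdal rates.

\paragraph{\textbf{Projections.}}

\begin{table}[t]
\caption{Benchmarks for aluminum with $v=10^{-3}$. The Migdal probability $\bar P$ follows from Eq.~(\ref{eq:Plight}) with $\kappa=1$ in the first three rows, and from Eq.~(\ref{eq:Pheavy}) in the last. The fourth column is the bound~(\ref{eq:phonon}), with $j=2,2,3,13$. The cross section $\bar\sigma_n$ gives 2.3 events per kg-year for a contact interaction. The factor $\mathcal E$ is the enhancement~(\ref{eq:E}) of DM-electron scattering.}
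\label{tab}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$ & $\wth$ & $\bar P$ & $\bar P_{\rm ph}\le$ & $\bar\sigma_n$ & $\mathcal E$\\
(keV) & (meV) & & & ($10^{-38}{\rm cm}^2$) & \\ \hline
5 & 1 & $1.8\!\times\!10^{-10}$ & $3.1\!\times\!10^{-15}$ & 1.4 & $9\!\times\!10^{8}$\\
50 & 10 & $1.8\!\times\!10^{-9}$ & $3.1\!\times\!10^{-11}$ & 1.4 & $9\!\times\!10^{4}$\\
500 & 100 & $1.8\!\times\!10^{-8}$ & $8.1\!\times\!10^{-11}$ & 1.4 & 5\\
$10^4$ & 500 & $5.4\!\times\!10^{-7}$ & $5.2\!\times\!10^{-16}$ & 0.9 & --
\end{tabular}
\end{ruledtabular}
\end{table}

Take a local DM density of $0.3~{\rm GeV/cm^3}$ and $v=10^{-3}$. One kg-year of aluminum then records
\begin{equation}
4.6\times10^{51}\,\frac{\bar\sigma_n}{{\rm cm}^2}\,\frac{\rm eV}{m_\chi}\,\bar P
\end{equation}
events. Table~\ref{tab} lists four benchmarks, all evaluated directly from the formulas above. For the phonon bound we use the Debye estimate $(\overline{\Omega^{-2}})^{-1/2}=20$~meV.

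Single-phonon emission is below threshold in every row. The Migdal rate exceeds the bound on harmonic multiphonon emission by a factor of more than 50 in each case. Anharmonic processes are not covered by that bound and would add to the signal. At fixed $m_\chi/\wth$, Eq.~(\ref{eq:Plight}) gives $\bar P\propto m_\chi$, which cancels the mass dependence of the flux. Lowering the threshold therefore extends the mass range with no loss in cross section.

These projections assume full efficiency and no background. The first three rows use the free-electron value $\kappa=1$, and their rates should be rescaled by the measured attenuation of the target. They also require $q\ell\gg1$, which for the lightest benchmark means $\ell\gg40$~nm. Pure bulk crystals satisfy this, but disordered thin films may not. We do not derive exclusion limits from existing data, and we do not impose model-dependent astrophysical bounds on the mediator.

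\paragraph{\textbf{Conclusions.}}

Direct DM-electron scattering and the Migdal effect are two terms of the amplitude in Eq.~(\ref{eq:master}), which covers atoms, semiconductors and conductors. In a conductor, the Migdal spectrum is fixed by the electronic damping of phonons, so it can be normalized without a model of the electron-ion force. That normalization shows that the standard ELF formula substantially overestimates the effect in aluminum. At long wavelengths, the atomic ratio $m_e/m_N$ is replaced by $(m_e/m_N)\,\omega_p^2/\omega^2$. As a result, the Migdal effect extends to keV-scale DM, and the ELF greatly underestimates the scattering of such DM in superconductors when the mediator couples to electrons alone.

\end{document}
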